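# The Optimal Separation Between Hidden Markov Models and Their Quantum Extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequential generative model is limited by the memory it carries from one symbol to the next. Gao, Anschuetz, Wang, Cirac and Lukin showed that a basis-enhanced 2-gram model with $D$ states can force a hidden Markov model to use $D^{\Omega(\log D)}$ states, provided that zero probabilities are reproduced exactly. We determine the size of this separation at constant total variation error. For fixed $D$ and sequences of length $n$, the worst-case number of hidden states is $\Theta(n^{D-1})$. A one-dimensional cluster state, measured in one fixed basis, attains this order. When $D=2^m$ grows with $n\ge D$, the answer is $(n/D)^{D-1}$ up to logarithmic factors in the base. We also obtain the optimal decay of the Kullback–Leibler divergence per symbol, and an $n^{\Omega(D)}$ lower bound in the original error model. All results are unconditional.

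## I. Introduction

Many generative models produce data one symbol at a time while updating a finite memory. Every such model, including a finite-precision recurrent network, is a hidden Markov model (HMM). The number of hidden states needed to imitate a quantum model therefore measures the expressive power gained from quantum correlations.

Gao *et al.* [1] studied this question for a minimal quantum extension of Bayesian networks, in which the network is prepared coherently and each node is measured in a local basis. Building on Ref. [2], they used contextuality to prove that $D$ quantum states can replace $D^{\Omega(\log D)}$ hidden states. Their proof requires the two distributions to have the same support, so it says nothing about models with small statistical error.

Several other separations are known. References [3,4] give polynomial memory separations from real-valued neural networks. For finite memories, lower bounds of $2^{\Omega(D)}$ states follow from communication complexity, both without error [5,6] and at constant total variation error [7]. Recent work obtains exponential memory advantages for automata, state tracking and data streams [8–10]. At constant error, however, an argument based on a single cut of the sequence cannot exceed $2^{O(D)}$ (see Ref. [7] or Lemma 5 below). Separations that are unbounded at fixed $D$ go back to Galvão and Hardy [11] and have since appeared in several settings [12–14]. To our knowledge, none of these works determines the worst-case cost as a joint function of dimension and length.

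Here we determine that cost. We show that a $D$-dimensional quantum memory, used for $n$ steps, is worth $(D-1)\log n+O_D(1)$ classical bits. The lower bound allows constant error and needs no external inputs. It also allows the HMM to change its transition rule at every position.

Section II states the results and Sec. III defines the models. Section IV contains the proofs, and Sec. V discusses what remains open. Three technical lemmas are proved in the appendices.

## II. Summary of Results and Implications

Throughout, $D,n\ge2$, $\log$ has base 2, and $\epsilon_0=10^{-3}$. The letters $c,C$ denote positive constants that depend only on their subscripts and may change between occurrences. We write $q$ for the quantum distribution, $p$ for the classical one, and $\mathrm{TV}(p,q)=\frac12\sum_s|p(s)-q(s)|$.

We begin with a translation-invariant example.

**Theorem 1 (Cluster states).** *Let $q$ be the distribution of the $D$-state basis-enhanced 2-gram model in Eq. (3), on $n$ sites. Every HMM with $\mathrm{TV}(p,q)\le\epsilon_0$ has at least $c_D\,n^{D-1}$ hidden states.*

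For $D=2$, this model measures $(3X-4Y)/5$ on every qubit of a cluster chain. By comparison, six hidden states suffice when the same chain is measured in the $X$ and $Y$ bases [1].

The next theorem controls the dependence on $D$.

**Theorem 2 (Growing dimension).** *For every $D=2^m$ and every $n$, there is a $D$-state basis-enhanced 2-gram model, using $O(m)$ two-qubit gates per site, such that every HMM with $\mathrm{TV}(p,q)\le\epsilon_0$ has at least*
$$\left(\frac{c\,n}{D\log^3 n}\right)^{D-1}$$
*hidden states.*

In particular, $2^{D-1}$ states are needed already at length $O(D\log^3D)$. This length is nearly minimal, since $D^n$ states always suffice.

A classical simulation matches both theorems.

**Theorem 3 (Classical simulation).** *For every $D$-state basis-enhanced 2-gram model on $n$ sites and every $\kappa>0$, there is an HMM with at most*
$$\left[3600\left(1+\frac{n\log D}{\kappa D}\right)\right]^{D-1}$$
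*hidden states such that $q(s)\le e^{\kappa}p(s)$ for all $s$. Hence $D_{\rm KL}(q\|p)\le\kappa$ and $\mathrm{TV}(p,q)\le\kappa$.*

The value of $\epsilon_0$ is immaterial in the worst case. Let $N^*(D,n,\epsilon)$ be the least $N$ such that every $D$-state model on $n$ sites is within total variation $\epsilon$ of an $N$-state HMM.

**Corollary 1 (Optimal separation).** *Fix any $\epsilon\in(0,1)$.*

*(a) For fixed $D$, $N^*(D,n,\epsilon)=\Theta(n^{D-1})$.*

*(b) For all $D=2^m$ and all $n$,*
$$\frac{c_\epsilon\, n}{D\log^3n}\le N^*(D,n,\epsilon)^{1/(D-1)}\le C_\epsilon\left(1+\frac{n\log D}{D}\right).$$

*(c) Let $q$ range over $D$-state models and $p$ over $N$-state HMMs. For fixed $D$ and $N\to\infty$,*
$$\limsup_{n\to\infty}\ \sup_q\inf_p\ \tfrac1nD_{\rm KL}(q\|p)=\Theta\big(N^{-1/(D-1)}\big).$$

Closeness in total variation and equality of supports are incomparable requirements. We therefore also strengthen Theorem 2 of Ref. [1] in its own setting.

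**Theorem 4 (Support error model).** *For every $D=2^m$ and every $n$, there is a $D$-state basis-enhanced 2-gram model with one input bit per site and the following property. Every translation-form HMM that never produces an output of quantum probability zero has at least*
$$\frac1D\left(\frac{n}{4D^3\log^2n}\right)^{D/2}$$
*hidden states.*

If the input bit is counted as part of the node, as in Ref. [1], this model has $2D$ states.

The exponent $D-1$ has a geometric explanation. Pure states form a manifold of real dimension $2(D-1)$, which is also Montina's lower bound on the dimension of a Markovian ontological model [15]. A memory with $N$ states resolves this manifold to squared distance about $N^{-1/(D-1)}$. Rapidly mixing dynamics forces a new rounding error every few steps, and the squared errors add. The memory therefore lasts about $N^{1/(D-1)}$ steps. The proofs must also handle the fact that a generative HMM chooses its own symbols, and may favor sequences on which it rounds unusually well.

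## III. Sequential Models and Their Basis Enhancement

### A. Hidden Markov Models

An HMM with $N$ hidden states generates
$$p(s_1,\dots,s_n)=\sum_{h_0,\dots,h_n\in[N]}p_0(h_0)\prod_{t=1}^np_t(s_t,h_t\mid h_{t-1}).\tag{1}$$
The kernels may depend on $t$ and $n$. This includes the HMMs of Ref. [1], where each symbol is emitted by a hidden node. Conversely, storing $s_t$ in $h_t$ gives that form at the cost of a factor $D$. In the *translation form*, $p_t$ also depends on an input given at site $t$.

### B. Basis-Enhanced 2-gram Models

A $D$-state model consists of a unit vector $a\in\mathbb C^D$, matrices $A_t$ with unit columns, and orthonormal bases $\{e_{t,s}\}_s$. One prepares
$$\sum_{z_1,\dots,z_n}a(z_1)\prod_{t<n}A_t(z_{t+1},z_t)\,|z_1\cdots z_n\rangle$$
and measures site $t$ in the basis $\{e_{t,s}\}_s$. Computational-basis measurements give a classical 2-gram model. An input, when present, selects the basis at its site.

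Put $K_{t,s}=A_t\operatorname{diag}(\overline{e_{t,s}})$, where $A_n$ has all columns equal to one unit vector. Then
$$\sum_sK_{t,s}^\dagger K_{t,s}=I,\qquad q(s)=\|K_{n,s_n}\cdots K_{1,s_1}a\|^2.\tag{2}$$
A transition matrix with equal columns restarts the chain. We can thus concatenate independent models, or pad a model with independent sites, without changing $D$.

### C. Cluster States as Random Walks

We call a model a *walk model* if $\sqrt D\,K_{t,s}$ is unitary for all $t<n$ and all $s$. Its first $n-1$ symbols are independent and uniform, and each applies a unitary to the memory. The last symbol measures the resulting state.

Let $\omega=e^{2\pi i/D}$, $F_{jk}=\omega^{jk}/\sqrt D$, $Z=\operatorname{diag}(\omega^j)$ and $\Lambda=\operatorname{diag}(1,\dots,1,\zeta)$, with $\zeta=(3+4i)/5$. The model of Theorem 1 is
$$a=F|0\rangle,\qquad A_t=F,\qquad e_{t,s}=\Lambda^\dagger F|s\rangle.\tag{3}$$
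It is a walk model with steps $F\Lambda Z^{-s}$. Nonadaptive readouts of cluster states were studied as stochastic processes in Ref. [16].

For a random unitary $U$, define
$$\lambda(U)=\sup_\pi\|\mathbb E\,\pi(U)\|,$$
where $\pi$ ranges over the nontrivial irreducible representations of $\mathrm{PU}(D)$. This quantity is submultiplicative over independent products. In any unitary representation, $\mathbb E\,\pi(U)$ is within $\lambda(U)$ of the projector $\Pi$ onto the invariant vectors.

**Lemma 1.** *For each $D$ there is $\lambda_D<1$ such that the product $U$ of $\ell$ steps of model (3) satisfies $\lambda(U)\le\lambda_D^{\lfloor\ell/4\rfloor}$.*

Appendix A derives this from the Bourgain–Gamburd theorem [17].

## IV. Provable and Optimal Expressivity Separation

### A. An Accurate HMM Must Track the Quantum State

Let $\mathcal H$ be the space of traceless Hermitian $D\times D$ matrices, with the Hilbert–Schmidt norm and dimension $d=D^2-1$. Unitaries act isometrically on it by $U\cdot u=UuU^\dagger$. Distances between unitaries are taken in operator norm, up to a global phase.

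Divide the first $n-1$ sites of a walk model into $B$ consecutive blocks. Let $U_b$ be the unitary determined by the symbols in block $b$, and put
$$x_0=aa^\dagger-I/D,\qquad x_b=U_b\cdot x_{b-1},\qquad\eta=\frac1{10D}.$$
The $U_b$ and $x_b$ are functions of the symbols, so they are defined under both $p$ and $q$. Under $q$, the $U_b$ are independent. Under $p$, let $H_b$ be the hidden state at the end of block $b$, with $H_0=h_0$.

**Lemma 2.** *Suppose that under $q$ the product $U=U_B\cdots U_1$ can be coupled to stay within distance $1/(100D^3)$ of a random unitary $U'$ with $\lambda(U')\le1/(100D^3)$. Let $\mathrm{TV}(p,q)\le\epsilon_0$, and let $\mathcal G$ be any function of the HMM's run that determines $s_n$. Then*
$$\Pr_p\big[\,\|\mathbb E_p[x_B\mid\mathcal G]\|>\eta\,\big]>4\epsilon_0.$$

*Proof.* We use the linear cross-entropy score, which also underlies the one-way memory bound of Ref. [18]. Write $e_s=e_{n,s}$ and $r_s=|e_s^\dagger Ua|^2$, and set
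$$W=Dr_{s_n}=1+D\,e_{s_n}^\dagger x_Be_{s_n}\ge0.$$
Then $\mathbb E_qW=D\sum_s\mathbb E\,r_s^2$ and $\mathbb E_qW^2=D^2\sum_s\mathbb E\,r_s^3$. For a Haar unitary these equal $2D/(D+1)\ge4/3$ and $6D^2/((D+1)(D+2))<6$.

Each $r_s^k$ is a matrix coefficient between unit vectors, and is $2k$-Lipschitz in $U$. Its mean therefore differs from the Haar value by at most $(2k+1)/(100D^3)$. It follows that $\mathbb E_qW\ge1.3$ and $\mathbb E_qW^2\le7$.

Let $\mathcal A$ be the event $\|\mathbb E_p[x_B\mid\mathcal G]\|\le\eta$, and suppose it has probability at least $1-4\epsilon_0$. Conditioning on $\mathcal G$ gives $\mathbb E_p[W1_{\mathcal A}]\le1+D\eta=1.1$. Now couple the HMM to a sample of $q$ that differs from its output with probability at most $\epsilon_0$. Except with probability $5\epsilon_0$, the samples agree and $\mathcal A$ holds. By Cauchy–Schwarz,
$$\mathbb E_p[W1_{\mathcal A}]\ge1.3-\sqrt{35\epsilon_0}>1.1,$$
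a contradiction. ∎

The next lemma, proved in Appendix B, supplies the exponent $D-1$. It must hold for every spectrum, because an HMM may retain only a mixed-state description of the memory.

**Lemma 3.** *If $U$ is Haar random, $\beta>0$, and $u,v\in\mathcal H$ have norm at least $r>0$, then*
$$\mathbb E\,e^{-\beta\|U\cdot u-v\|^2}\le\left(\frac{10^4D}{\beta r^2}\right)^{D-1}.$$

To pass from Haar measure to a walk, let $\varphi_u\in L^2(\mathcal H)$ be the unit vector proportional to $w\mapsto e^{-2\beta\|w-u\|^2}$. The natural representation $\pi$ on $L^2(\mathcal H)$ satisfies
$$\langle\varphi_v,\pi(U)\varphi_u\rangle=e^{-\beta\|U\cdot u-v\|^2}.\tag{4}$$

### B. Cluster States: Proof of Theorem 1

Let $p$ have $N$ states and satisfy $\mathrm{TV}(p,q)\le\epsilon_0$. Use $B=\lfloor(n-1)/\ell\rfloor$ blocks of length at least $\ell$, where $\ell$ depends only on $D$ and is chosen below. By decreasing $c_D$, we may assume that $n$ is large in terms of $D$. Lemma 1 then gives the hypothesis of Lemma 2.

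*Step 1: The squared tracking errors have a bounded sum.* Define $y_b=\mathbb E_p[x_b\mid H_b]$, which takes at most $N$ values. Given $H_{b-1}$, the past is independent of the future. Hence
$$y_b=\mathbb E_p[U_b\cdot y_{b-1}\mid H_b].$$
Conditional expectation is an orthogonal projection and $U_b$ acts isometrically, so
$$\sum_{b=1}^B\mathbb E_p\|U_b\cdot y_{b-1}-y_b\|^2=\sum_{b=1}^B\big(\mathbb E_p\|y_{b-1}\|^2-\mathbb E_p\|y_b\|^2\big)\le1.\tag{5}$$

Apply Lemma 2 with $\mathcal G$ consisting of $H_b$ and all later symbols. Here $\mathbb E_p[x_B\mid\mathcal G]=(U_B\cdots U_{b+1})\cdot y_b$, so $\Pr_p[\|y_b\|>\eta]>4\epsilon_0$ for every $b$. The fraction of $b\in\{1,\dots,B\}$ with $\|y_b\|>\eta$ is therefore at least $\epsilon_0$ with probability greater than $3\epsilon_0$. By Eq. (5), the sum of squared errors exceeds $1/\epsilon_0$ with probability at most $\epsilon_0$.

*Step 2: An event about the symbols alone.* Identify $\mathcal H$ with $\mathbb R^d$ and round each $y_b$ to the nearest point of $B^{-1/2}\mathbb Z^d$. This moves it by at most $\frac12\sqrt{d/B}<\eta/2$. Let $\mathcal C_b$ be the set of possible rounded values, so $|\mathcal C_b|\le N$.

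Put $E_1=2/\epsilon_0+2d$. Let $\mathcal E$ be the set of symbol sequences for which there exist $u_b\in\mathcal C_b$, $0\le b\le B$, with
$$\sum_{b=1}^B\|U_b\cdot u_{b-1}-u_b\|^2\le E_1,\qquad\#\{b\ge1:\|u_b\|>\eta/2\}\ge\epsilon_0B.\tag{6}$$
Step 1 gives $p(\mathcal E)>2\epsilon_0$, and hence $q(\mathcal E)>\epsilon_0$.

*Step 3: The event is rare when $N$ is small.* Define the matrices
$$T_b(v,u)=\mathbb E_q\,e^{-B\|U_b\cdot u-v\|^2},\qquad u\in\mathcal C_{b-1},\ v\in\mathcal C_b.$$
Take $\beta=B$ in Eq. (4), and let $\Phi_b$ have columns $\varphi_u$, $u\in\mathcal C_b$. Then $T_b=\Phi_b^\dagger\,\mathbb E_q\pi(U_b)\,\Phi_{b-1}$. Since the points lie on the lattice, the row sums of $\Phi_b^\dagger\Phi_b$ are at most $(\sum_{k\in\mathbb Z}e^{-k^2})^d<2^d$. Thus $\|\Phi_b\|^2\le2^d$ and $\|T_b\|\le2^d$.

Let $P_b$ project onto the coordinates $v$ with $\|v\|>\eta/2$. Every entry of $P_b\Phi_b^\dagger\Pi\Phi_{b-1}$ lies between $0$ and $C_DB^{-(D-1)}$. For $\|u\|\ge\eta/4$ this is Lemma 3, and for the other $u$ the entry is at most $e^{-B\eta^2/16}$. Therefore
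$$\|P_bT_b\|\le2^d\lambda_D^{\lfloor\ell/4\rfloor}+C_DNB^{-(D-1)}.\tag{7}$$

For $z>1$, give each sequence $(u_0,\dots,u_B)$ the weight
$$\prod_{b=1}^Be^{-B\|U_b\cdot u_{b-1}-u_b\|^2}\,z^{1[\|u_b\|>\eta/2]}.$$
A sequence satisfying Eq. (6) has weight at least $(e^{-E_1}z^{\epsilon_0})^B$. By independence, the expected total weight under $q$ is the sum of the entries of the product of the matrices $T_b+(z-1)P_bT_b$. Markov's inequality gives
$$q(\mathcal E)\le N\Big[e^{E_1}z^{-\epsilon_0}\big(2^d+z\max_b\|P_bT_b\|\big)\Big]^B.$$

Choose $z$ so that $e^{E_1}z^{-\epsilon_0}(2^d+2)=1/2$. Then choose $\ell$ so that $z2^d\lambda_D^{\lfloor\ell/4\rfloor}\le1$. Both depend only on $D$. If $N\le B^{D-1}/(zC_D)$, Eq. (7) yields $q(\mathcal E)\le N2^{-B}<\epsilon_0$ for large $B$, contradicting Step 2. Hence $N\ge c_Dn^{D-1}$. ∎

### C. Growing Dimension: Proof of Theorem 2

The factor $2^d$ above is too costly when $D$ grows. We instead use longer blocks and condition on the hidden states at all block boundaries at once. The following model is constructed in Appendix C, using the spectral gap theorem of Baer and Haah [19].

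**Lemma 4.** *Let $D=2^m\ge8$ and $n\ge CD\log^3n$. There is a walk model of length at most $n$, with $O(m)$ two-qubit gates per site and $B\ge cn/(D\log^2n)$ blocks, that satisfies the coupling hypothesis of Lemma 2. Moreover, for every block, all unit $u,v\in\mathcal H$ and $0<\beta\le n^2$,*
$$\mathbb E_q\,e^{-\beta\|U_b\cdot u-v\|^2}\le2n^{-(D-1)}+2(10^4D/\beta)^{D-1}.\tag{8}$$

Theorem 1 covers $D=2,4$, and for $n<CD\log^3n$ the claim is trivial once $c$ is small. Otherwise we take the model of Lemma 4. Padding it to length $n$ preserves any lower bound, so we ignore the padding and write $s_n$ for its last symbol.

Let $p$ have $N$ states with $\mathrm{TV}(p,q)\le\epsilon_0$, and condition on $H=(H_1,\dots,H_B)$. By Eq. (1), the blocks and the last symbol become independent. Thus $w_b=\mathbb E_p[x_b\mid H]$ satisfies
$$w_b=\mathbb E_p[U_b\cdot w_{b-1}\mid H],\qquad w_B=\mathbb E_p[x_B\mid H,s_n].$$
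Call $H$ *good* if $\|w_B\|>\eta$. By Lemma 2, this has probability greater than $4\epsilon_0$.

For good $H$, all $w_b$ are nonzero, and we set $u_b^H=w_b/\|w_b\|$. Using $1-r\le\ln(1/r)$,
$$\sum_b\mathbb E_p\big[\|U_b\cdot u_{b-1}^H-u_b^H\|^2\mid H\big]=2\sum_b\left(1-\frac{\|w_b\|}{\|w_{b-1}\|}\right)\le2\ln(10D).$$

Put $E_2=4\ln(10D)$. Let $\mathcal E$ be the set of symbol sequences for which $\sum_b\|U_b\cdot u_{b-1}^H-u_b^H\|^2\le E_2$ holds for some good $H$. Markov's inequality gives $p(\mathcal E)>2\epsilon_0$, so $q(\mathcal E)>\epsilon_0$.

There are at most $N^B$ values of $H$. Apply a union bound, the exponential Markov inequality with $\beta=(D-1)B/E_2$, and Eq. (8):
$$\epsilon_0<q(\mathcal E)\le\left[4N\left(\frac{2\cdot10^4\,eE_2}{B}\right)^{D-1}\right]^B.$$
The bracket must exceed $\epsilon_0$. Hence $N\ge(cB/\log D)^{D-1}$, and the bound on $B$ proves the theorem. ∎

### D. A Matching Classical Model: Proof of Theorem 3

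Deterministic rounding errors can add linearly. We avoid this by unbiased rounding, a device familiar from gradient compression [20], which here yields an operator inequality.

**Lemma 5.** *For $0<\delta\le1$, there is a set $V$ of at most $(900/\delta)^{D-1}$ unit vectors with the following property. Every unit $\psi\in\mathbb C^D$ admits a probability distribution $\mu_\psi$ on $V$ with*
$$\psi\psi^\dagger\preceq(1+\delta)\,\mathbb E_{\phi\sim\mu_\psi}\,\phi\phi^\dagger.$$

*Proof.* Choose $j$ with $|\psi_j|\ge D^{-1/2}$, and let $k=\lceil\sqrt D|\psi_j|\rceil$. Rescale $\psi$ to a vector $v$ with $v_j=k/\sqrt D$, so that $1\le\|v\|\le2$. Round the real and imaginary parts of the other coordinates, without bias, to adjacent multiples of $\sqrt{\delta/D}$. The result $\xi\neq0$ satisfies
$$\mathbb E\,\xi\xi^\dagger\succeq vv^\dagger,\qquad\mathbb E\|\xi\|^2\le(1+\delta)\|v\|^2,\qquad\|\xi\|\le2+\sqrt2.$$
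Let $\mu_\psi$ be the law of $\xi/\|\xi\|$ after reweighting by $\|\xi\|^2/\mathbb E\|\xi\|^2$. This gives the operator inequality.

There are at most $D^2\le4^{D-1}$ choices of $(j,k)$. For each, the grid cubes centered at the possible remaining coordinates lie in a ball of radius 5 in $\mathbb R^{2(D-1)}$. Their number is at most
$$\frac{(25\pi D/\delta)^{D-1}}{(D-1)!}\le(25\pi e/\delta)^{D-1}.$$
Finally, $100\pi e<900$. ∎

Set $\ell=\lceil D/\log D\rceil$ and $\delta=\min(1,\kappa\ell/n)$. The HMM represents a unit vector $\phi$, initially $a$. At site $t$ it emits $s$ with probability $\|K_{t,s}\phi\|^2$ and replaces $\phi$ by the normalization of $K_{t,s}\phi$. After every $\ell$ symbols, it resamples $\phi$ from $\mu_\phi$.

It suffices to store the last resampled vector and the symbols emitted since then. This takes at most $|V|D^{\ell-1}\le4^{D-1}|V|$ states, which is within the claimed bound.

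For a fixed prefix, let $\rho$ be the expectation of $\phi\phi^\dagger$ times the indicator that this prefix was emitted. Emission maps $\rho$ to $K_{t,s}\rho K_{t,s}^\dagger$. Resampling replaces $\rho$ by an operator at least $\rho/(1+\delta)$. Induction and Eq. (2) give, on taking the trace,
$$p(s)\ge(1+\delta)^{-n/\ell}q(s)\ge e^{-\kappa}q(s).\qquad∎$$

### E. Other Error Levels: Proof of Corollary 1

Let $\mathrm{BC}(p,q)=\sum_s\sqrt{p(s)q(s)}$. We use the standard inequalities
$$1-\mathrm{TV}\le\mathrm{BC}\le\sqrt{1-\mathrm{TV}^2},\qquad D_{\rm KL}\ge-2\ln\mathrm{BC}.$$

Let $q$ consist of $k$ independent copies of a model that no $N$-state HMM approximates to error $\epsilon_0$. Given the earlier symbols, an $N$-state HMM generates the next segment by an $N$-state HMM with a new initial distribution. Summing over the segments from last to first gives $\mathrm{BC}(p,q)\le(1-\epsilon_0^2)^{k/2}$. Therefore
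$$\mathrm{TV}(p,q)\ge1-e^{-k\epsilon_0^2/2},\qquad D_{\rm KL}(q\|p)\ge k\epsilon_0^2.$$

For the lower bounds in (a) and (b), take $k$ large in terms of $\epsilon$, and apply Theorem 1 or 2 at length $\lfloor n/k\rfloor$. For (c), apply Theorem 1 at length $L=\lfloor(N/c_D)^{1/(D-1)}\rfloor+1$, with $k=\lfloor n/L\rfloor$.

The upper bounds follow from Theorem 3, with $\kappa=\epsilon$ in (a) and (b), and $\kappa=C_DnN^{-1/(D-1)}$ in (c). ∎

### F. The Support Error Model: Proof of Theorem 4

We combine the distributed Deutsch–Jozsa test [5,6] with phase accumulation over many sites. Sumset arguments for a single accumulated phase appear in Refs. [11,21].

Let $Q=2^k\ge2$ be the largest power of two with $2D^3Qk^2\le n$. If none exists, the theorem is trivial. Otherwise $Q\ge n/(4D^3\log^2n)$, and it suffices to prove $ND\ge Q^{D/2}$.

*The model.* Take $a$ uniform and $A_t=I$, which prepares a GHZ state. Identify basis labels and output symbols with $m$-bit strings. Form $B=2D^2Qk$ blocks of $Dk$ sites each, indexed by pairs $(j,r)$ with $0\le r<k$. Any remaining sites ignore their inputs.

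Each site is measured in the Hadamard basis. At site $(j,r)$, input 1 first multiplies $|j\rangle$ by $e^{2\pi i2^r/Q}$. The inputs of a block thus specify an arbitrary element of $\Gamma=\mathbb Z_Q^D$. Let $w$ be the sum of these elements, and $\sigma$ the bitwise parity of all outputs. The output probability is proportional to
$$\Big|\sum_je^{2\pi iw_j/Q}(-1)^{\sigma\cdot j}\Big|^2.$$
So $w=0$ forces $\sigma=0$. In contrast, $w=(Q/2)v$ forces $\sigma\ne0$ whenever $v\in\{0,1\}^D$ has weight $D/2$.

*Inputs that the HMM confuses.* Fix an initial state of positive probability, and one transition of positive probability for each position, state and input. Append the running output parity to the state. The resulting deterministic machine has $ND$ states and obeys both constraints.

Suppose that $ND<Q^{D/2}$. By the pigeonhole principle, there are successive states $g_0,\dots,g_B$ and sets $Y_b\subseteq\Gamma$ with $|Y_b|>Q^{D/2}$ such that every element of $Y_b$ leads from $g_{b-1}$ to $g_b$. Put $S_0=\{0\}$ and $S_b=S_{b-1}+Y_b$.

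Let $\tau=1/(2DQ)$. Since $(1+\tau)^B\ge Q^D$, some $b$ has $|S_b|\le(1+\tau)|S_{b-1}|$. Write $S=S_{b-1}$ and $f(g)=|(S+g)\setminus S|$. The function $f$ is subadditive, and $f\le\tau|S|$ on $Y_b-Y_b$.

Let $\Delta$ be the subgroup generated by $Y_b-Y_b$, and let $\nu\le D$ be its rank. Choosing a basis of $\Delta/2\Delta$ shows that $\nu$ elements of $Y_b-Y_b$ generate $\Delta$. Every $g\in\Delta$ is a sum of fewer than $DQ$ copies of these elements, so $f(g)\le|S|/2$. Hence $\Delta\subseteq S-S$. Also $Q^\nu\ge|\Delta|\ge|Y_b|>Q^{D/2}$, so $\nu\ge D/2+1$.

*A balanced difference.* The vectors $v\in\{0,1\}^D$ with $(Q/2)v\in\Delta$ form a binary linear code of dimension $\nu$. Such a code contains a word of weight $D/2$ [22], and we include a short proof.

Warning's second theorem [23] states that polynomials in $\nu$ variables over $\mathbb F_2$, with a common zero and degrees summing to $t<\nu$, have at least $2^{\nu-t}$ common zeros. Apply it, on the code, to the elementary symmetric polynomials of degrees $2^i$, $0\le i\le m-2$. These compute the lowest $m-1$ binary digits of the weight, and their degrees sum to $D/2-1$. At least four codewords therefore have weight divisible by $D/2$. At most two of them have weight $0$ or $D$.

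We have found two input prefixes that reach $g_{b-1}$ and have sums $w$ and $w+(Q/2)v$, with $v$ of weight $D/2$. Complete both with the block $-w$, followed by zeros. The machine gives the same $\sigma$ in both cases, which violates one of the two constraints. ∎

## V. Conclusion and Outlook

At any fixed total variation error and fixed $D$, the largest possible separation between basis-enhanced 2-gram models and HMMs is $D$ versus $\Theta(n^{D-1})$ states. In the worst case, no finite-memory generator does substantially better than storing a randomly rounded wave function.

Several questions remain. For growing $D$, our bounds differ by logarithmic factors in the base. We have not optimized the constants, and we do not claim that the exponent in Theorem 4 is optimal. The results concern memory rather than running time, and they do not cover neurons of unlimited precision. It would also be useful to know whether natural data sets exhibit the scaling of Corollary 1(c).

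## Appendix A: Spectral Gap of the Cluster Walk

We prove Lemma 1. Bourgain and Gamburd [17] show that if finitely many elements of $\mathrm{SU}(D)$, $D\ge2$, have algebraic entries and generate a dense subgroup, then their symmetric averaging operator has a spectral gap on $L^2(\mathrm{SU}(D))$. Equivalently, there is $\gamma>0$ such that every unit vector in every nontrivial irreducible representation is moved a distance at least $\gamma$ by some generator.

Put $G=F\Lambda$ and $Z_j=G^{-j}ZG^j$. Then $Z_{-1}=FZF^\dagger=:X$ is a cyclic shift, and $Z_1=\Lambda^\dagger X^{-1}\Lambda$. The product $Z_{-1}Z_1$ is diagonal, with $\zeta$ and $\zeta^{-1}$ in adjacent positions and ones elsewhere.

The number $\zeta$ is not an algebraic integer, so it is not a root of unity. The conjugates of $Z_{-1}Z_1$ by powers of $X$ therefore generate a dense subgroup of the diagonal torus $\mathbb T\subset\mathrm{SU}(D)$. Conjugating by $G$ shows that the closure of $\langle Z_{-2},Z_{-1},Z_0,Z_1\rangle$ contains both $\mathbb T$ and $F\mathbb TF^\dagger$.

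Its complexified Lie algebra contains $X$ and is invariant under $\mathbb T$. It thus contains each matrix unit occurring in $X$, since these lie in distinct root spaces. These matrix units generate $\mathfrak{sl}_D$. After a further conjugation, we conclude that $Z_0,\dots,Z_3$, rescaled to determinant one, satisfy the hypotheses of Ref. [17].

Four steps of the walk equal $G^4Z_3^{-s_4}Z_2^{-s_3}Z_1^{-s_2}Z_0^{-s_1}$. Their average in a representation $\pi$ is $\pi(G)^4\Pi_3\Pi_2\Pi_1\Pi_0$, where $\Pi_j$ projects onto the vectors fixed by $Z_j$.

Let $v$ be a unit vector in a nontrivial irreducible representation, and write $\|\Pi_3\Pi_2\Pi_1\Pi_0v\|^2=1-\tau$. Each successive projection moves the vector by at most $\sqrt\tau$. So $v$ is within $4\sqrt\tau$ of the range of each $\Pi_j$, and $\gamma\le8\sqrt\tau$. We may take $\lambda_D=(1-\gamma^2/64)^{1/2}$. ∎

## Appendix B: A Bound for Unitary Orbits

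We prove Lemma 3. By Eq. (4), the expectation equals $\langle\varphi_v,\Pi\varphi_u\rangle$, and Cauchy–Schwarz reduces the claim to the case $u=v$. After scaling, it suffices to prove
$$\mathbb E\,e^{-\beta\|U\cdot x-x\|^2}\le(1+10^{-4}\gamma)^{-(D-1)},\qquad\gamma=\beta/D,\tag{B1}$$
for traceless $x=\operatorname{diag}(x_1\ge\dots\ge x_D)$ of norm one.

Let $\psi_j$ be the columns of $U$, and put $M_j=(x-x_jI)^2$. Then $\|U\cdot x-x\|^2=\sum_j\psi_j^\dagger M_j\psi_j$. Given the earlier columns, $\psi_j$ is uniform on the unit sphere of a subspace of dimension $D-j+1$.

A standard complex Gaussian $g$ in that subspace has independent length and direction, and $\mathbb E\|g\|^2\le D$. Jensen's inequality for $\|g\|^2$ gives
$$\mathbb E\big[e^{-\beta\psi_j^\dagger M_j\psi_j}\mid\psi_1,\dots,\psi_{j-1}\big]\le\mathbb E\,e^{-\gamma g^\dagger M_jg}=\det(I+\gamma M_j')^{-1},$$
where $M_j'$ is the compression of $M_j$ to the subspace. By Cauchy interlacing, this is at most
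$$f_j={\prod_i}'\big(1+\gamma(x_i-x_j)^2\big)^{-1},$$
where the prime omits the $j-1$ largest values of $(x_i-x_j)^2$. The left side of Eq. (B1) is thus at most $\prod_jf_j$.

*Case 1: Some gap $x_k-x_{k+1}$ is at least $1/100$.* Replacing $x$ by $-x$ if necessary, assume $k\le D/2$. Then $f_1$ has at least $D-k$ factors bounded by $(1+10^{-4}\gamma)^{-1}$, which suffices if $k=1$. If $k\ge2$, then $f_2$ has at least $D-k-1$ such factors, and $2D-2k-1\ge D-1$.

*Case 2: All gaps are less than $1/100$.* Then $|x_i|<D/100$ for all $i$, which forces $D\ge22$. Let $x_*$ be a median of the eigenvalues. Since $\sum_j(x_j-x_*)^2\ge1$, we may choose the sign of $x$ so that the numbers $\alpha_j=\max(x_j-x_*,0)^2$ sum to at least $1/2$. They are nonincreasing, and at most $D/2$ are nonzero. Hence $\sum_{j\le J}\alpha_j\ge1/4$ for $J=\lceil D/4\rceil$.

For $j\le J$, at least $D/2$ indices $i$ satisfy $(x_i-x_j)^2\ge\alpha_j$, and fewer than $D/4$ are omitted. Therefore $f_j\le(1+\gamma\alpha_j)^{-D/4}$.

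For $r=1,\dots,4$, let $\Sigma_r=\alpha_r+\alpha_{r+4}+\cdots$, with indices at most $J$. Then $\Sigma_r\ge\Sigma_4$ and $\sum_{4\le j\le J}\alpha_j\le4\Sigma_4$. For $j\le3$, the gap condition gives $\alpha_j\le(\sqrt{\alpha_4}+0.03)^2\le2\Sigma_4+0.0018$. Thus $1/4\le10\Sigma_4+0.0054$, so $\Sigma_4\ge1/50$. It follows that
$$\prod_{j\le J}f_j\le\prod_{r=1}^4(1+\gamma\Sigma_r)^{-D/4}\le(1+\gamma/50)^{-D},$$
which implies Eq. (B1). ∎

## Appendix C: Brickwork Circuits from Cluster Walks

We prove Lemma 4. The use of unadapted measurement outcomes to generate random circuits follows Ref. [24].

A *brickwork step* on $m$ qubits applies independent Haar gates to the pairs $(1,2),(3,4),\dots$, and then to the pairs $(2,3),(4,5),\dots$. The main theorem of Baer and Haah [19] gives this step a spectral gap greater than $2^{-53}$, uniformly in $m$ and over all finite-dimensional unitary representations of $\mathrm{SU}(2^m)$. Hence $R=\lceil CD\log n\rceil$ steps have $\lambda\le n^{-(D-1)}$.

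*Construction.* Complete each of the two pairings to a partition by adding singletons. A *layer* consists of $L=\lceil C\log n\rceil$ consecutive sites. On these sites, the transition matrix and the measurement basis are tensor products, over the cells of one partition, of those in Eq. (3) for dimension 4 or 2. This uses $O(m)$ two-qubit gates per site.

A layer applies an independent random gate $g$ to each cell. By Lemma 1, $\lambda(g)\le\max(\lambda_2,\lambda_4)^{\lfloor L/4\rfloor}$.

A block consists of $2R$ layers that alternate between the two partitions. We take $B=\lfloor(n-1)/(2RL)\rfloor$ blocks and one final site, with any product initial state and product final basis. If the gates $g$ were Haar distributed, each block would consist of $R$ brickwork steps, since the single-qubit gates can be absorbed into adjacent two-qubit gates.

*Comparison with Haar gates.* Let $\theta=n^{-8}$. In $\mathrm{PU}(4)$ or $\mathrm{PU}(2)$, let $\chi$ be the density, relative to Haar measure, of a uniform element of the ball of radius $\theta$ about the identity. These groups have dimension at most 15, so $\|\chi\|_2^2\le C\theta^{-15}$.

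For the analysis only, multiply each gate $g$ by two independent samples from $\chi$. This moves it by at most $2\theta$. If $g$ has law $\mu$, the new density obeys
$$\|\mu*\chi*\chi-1\|_\infty\le\|\mu*\chi-1\|_2\,\|\chi\|_2\le\lambda(g)\|\chi\|_2^2\le n^{-8},$$
once the constant in $L$ is large enough.

There are at most $n^2$ gates. The smoothing therefore moves each block, and also the whole product, by at most $2n^{-6}$. The joint density of the smoothed gates is at most $(1+n^{-8})^{n^2}$, and its $L^1$ distance from 1 is at most $n^{-6}$.

The smoothed product $U'$ thus has $\lambda(U')\le n^{-(D-1)}+n^{-6}$. Since $D\ge8$ and we may assume $n\ge100D$, the coupling hypothesis of Lemma 2 holds.

Finally, for unit $u$ and $v$, smoothing changes $\|U_b\cdot u-v\|^2=2-2\langle v,U_b\cdot u\rangle$ by at most $8n^{-6}$. For $\beta\le n^2$, the left side of Eq. (8) is therefore at most $e^{8n^{-4}}(1+n^{-8})^{n^2}\le2$ times its value for $R$ brickwork steps. By Eq. (4) and Lemma 3, that value is at most $n^{-(D-1)}+(10^4D/\beta)^{D-1}$. ∎
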